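\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\var}{var}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Gibbs Properties of Equilibrium States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhmudov and Verbitskiy proved that the equilibrium states of an extensible
potential on a full shift $E^{\Z}$ are Gibbs in the DLR sense and weak Gibbs
in Bowen's sense, and that every translation-invariant DLR Gibbs measure is
such an equilibrium state. We give a short, self-contained proof of both
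theorems. It rests on one inequality between the measures of two cylinders,
which we obtain from the monotonicity of an explicit finite sum. Neither
relative entropy nor any approximation of tangent functionals is needed.
\end{abstract}

\maketitle

\section{Introduction}

Dobrushin \cite{Do} and Lanford and Ruelle \cite{LR} described Gibbs measures
by their conditional probabilities in finite volumes. In dynamics it is more
common to follow Bowen \cite{Bo} and describe them by the masses of cylinders.
Let $E$ be a finite set, let $S$ be the left shift on $\Omega=E^{\Z}$, and put
$S_n\phi=\sum_{i=0}^{n-1}\phi\circ S^i$ for $\phi\in C(\Omega)$. For a word
$u\in E^n$, let $[u]=\{\omega:\omega_0^{n-1}=u\}$. A translation-invariant
probability measure $\mu$ is \emph{weak Bowen-Gibbs} for $\phi$ if there is a
constant $P$ such that
\begin{equation}\label{eq:weak}
  \mu[\omega_0^{n-1}]=\exp\bigl(S_n\phi(\omega)-nP+o(n)\bigr).
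\end{equation}
Here and below, every $o(n)$ is uniform in the configurations and in the words
of length $n$ that appear. The measure $\mu$ is an \emph{equilibrium state}
for $\phi$ if $h(\mu)+\int\phi\,d\mu=P(\phi)$, where $h$ is the entropy and
$P(\phi)$ is the topological pressure.

Continuity of $\phi$ alone gives no Gibbs property, since every ergodic
measure is an equilibrium state for some continuous potential \cite{Is}.
Among the results that assume more, the following are closest to this paper.
\begin{itemize}
\item Lanford and Ruelle \cite{LR} proved the DLR property for
\emph{absolutely summable interactions}. They regard an equilibrium state as a
tangent functional to the pressure, and reach it from points of
differentiability by the theorem of Lanford and Robinson \cite{LRo}. Barbieri
and Meyerovitch \cite{BM} treat local potentials on sofic groups, and then use
convex analysis to pass to suitable limits of such potentials.

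\item Sullivan \cite{Su} and K\"ulske, Le Ny and Redig \cite{KLNR} proved
variational principles for \emph{continuous specifications}, in terms of
specific free energy and specific relative entropy.

\item Pfister and Sullivan \cite{PS} proved \eqref{eq:weak} for absolutely
summable interactions on a large class of subshifts. They exchange words
inside partition functions and then apply the Lanford-Robinson theorem.

\item For potentials of \emph{summable variation} on arbitrary subshifts,
Hedges \cite[Theorem 1]{He} bounded the ratio of the measures of two cylinders
by replacing words along sparse sets. This extends work of Meyerovitch
\cite{Me} and of Garc\'ia-Ramos and Pavlov \cite{GRP}.
\end{itemize}

Makhmudov and Verbitskiy \cite{MV}, building on \cite{BFV}, work with the
following condition. A potential $\phi\in C(\Omega)$ is \emph{extensible} if
the sums
\begin{equation}\label{eq:rhom}
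  \rho_m(\xi,\eta)=\sum_{i=-m}^{m}\bigl(\phi(S^i\xi)-\phi(S^i\eta)\bigr)
\end{equation}
converge as $m\to\infty$, uniformly over all pairs $\xi,\eta$ that agree off
the site $0$. Their first main result is the following.

\begin{thmA}
Let $\phi\in C(\Omega)$ be extensible, and let $\mu$ be an equilibrium state
for $\phi$. Then
\begin{itemize}
\item[(1)] $\mu$ is a DLR Gibbs measure;
\item[(2)] $\mu$ is weak Bowen-Gibbs for $\phi$.
\end{itemize}
\end{thmA}

The proof in \cite{MV} replaces $\phi$ by a weakly cohomologous one-sided
potential and computes the specific relative entropy of $\mu$ with respect to
a Gibbs measure. The implication from zero relative entropy to the DLR
equations is then quoted from \cite{KLNR}, as are two estimates on
specifications. The return to $\phi$ uses a result on weak cohomology from
\cite{EFS}.

Our proof needs none of these results. We deduce both (1) and (2) from a bound
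of the form $\mu[v]\le K\mu[u]$ for words $u,v$ of equal length. To prove the
bound, we perturb $\phi$ by $t(\mathbf 1_{[v]}-K\mathbf 1_{[u]})$. If $e^{-1}K$
or, more generally, $e^{-\varepsilon}K$ with some $\varepsilon>0$ bounds the
factor by which a Boltzmann weight can grow when $u$ is overwritten by $v$,
then the finite-volume partition function is non-increasing in $t$ on an
interval that does not depend on the volume. So the pressure does not
increase, and this forces $\mu[v]-K\mu[u]\le0$.

The same cylinder inequality gives the second main result of \cite{MV}.

\begin{thmB}
Every translation-invariant DLR Gibbs measure on $\Omega$ is an equilibrium
state for some extensible potential.
\end{thmB}

Several ingredients are borrowed. The cylinder inequality has the form found
in \cite{He}. Testing an equilibrium state against perturbations of the
pressure goes back to \cite{LR}, and the exchange of words in a partition
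function is used in \cite{PS}. The specification in Theorem A and the
potential in Theorem B are those of \cite{MV}, and Lemma \ref{lem:energy}
below is a pointwise version of the telescoping in \cite[Lemma 5.1]{MV}. Our
contribution is the monotonicity argument of Lemma \ref{lem:key}, together
with the reduction of both theorems to the cylinder inequality. Beyond the
usual formulas for entropy and pressure, we use only Jensen's inequality and
martingale convergence. We work throughout on $\Z$, where the theorems are
stated, and do not discuss the extension to $\Z^d$ mentioned in \cite{MV}.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:DLR} expresses the DLR property in terms of cylinders.
\item Section \ref{sec:Bowen} does the same for the weak Bowen-Gibbs property.
\item Section \ref{sec:cocycles} matches extensible potentials with cocycles.
\item Section \ref{sec:proofs} contains the two main lemmas and the proofs of
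Theorems A and B.
\end{itemize}

\section{DLR Gibbs Formalism}\label{sec:DLR}

\subsection{Specifications and Gibbs states}
Let $\Lambda$ range over the finite subsets of $\Z$. A \emph{Gibbsian
specification} is a family of positive continuous functions
$\gamma_\Lambda(\omega)=\gamma_\Lambda(\omega_\Lambda|\omega_{\Lambda^c})$
that sum to $1$ over $\omega_\Lambda$ and are consistent. Consistency means
that, for $\Delta\subset\Lambda$, conditioning $\gamma_\Lambda$ on the letters
in $\Lambda\setminus\Delta$ gives $\gamma_\Delta$. Equivalently, the number
\begin{equation}\label{eq:ratio}
  \rho(\xi,\eta)=\log\frac{\gamma_\Lambda(\xi)}{\gamma_\Lambda(\eta)}
\end{equation}
is the same for all $\Lambda$ off which $\xi$ and $\eta$ agree. A probability
measure $\mu$ is \emph{DLR Gibbs} for $\gamma$ if
$\mu(\omega_\Lambda|\omega_{\Lambda^c})=\gamma_\Lambda(\omega)$ almost surely,
for every $\Lambda$.

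By a \emph{cocycle} we mean a real function $\rho$ on the pairs of
configurations that differ at finitely many sites, such that
$\rho(\xi,\zeta)=\rho(\xi,\eta)+\rho(\eta,\zeta)$ and such that, for each
$\Lambda$, $\rho$ is continuous on the compact set of pairs that agree off
$\Lambda$. It is \emph{invariant} if $\rho(S\xi,S\eta)=\rho(\xi,\eta)$.
Formula \eqref{eq:ratio} defines a cocycle. Conversely, given a cocycle
$\rho$, the functions
\begin{equation}\label{eq:spec}
  \gamma_\Lambda(\omega)=\Bigl(\sum_{\xi_\Lambda\in E^\Lambda}
  e^{\rho(\xi_\Lambda\omega_{\Lambda^c},\,\omega)}\Bigr)^{-1}
\end{equation}
are normalized and satisfy \eqref{eq:ratio}, by additivity. Thus Gibbsian
specifications and cocycles determine each other; see \cite{BGMMT} for a
general account.

\subsection{The cylinder inequality}
For $u\in E^n$, let $\omega^u$ be $\omega$ with $u$ written on the sites
$0,\dots,n-1$. For words $u,v$ of equal length, put
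\[
  R(u,v)=\max_{\omega\in\Omega}\rho(\omega^v,\omega^u).
\]

\begin{lemma}\label{lem:DLR}
Let $\gamma$ be a Gibbsian specification whose cocycle $\rho$ is invariant. A
translation-invariant probability measure $\mu$ is DLR Gibbs for $\gamma$ if
and only if
\begin{equation}\label{eq:star}
  \mu[v]\le e^{R(u,v)}\mu[u]\qquad\text{for all words $u,v$ of equal length.}
  \tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
If $\mu$ is DLR Gibbs, integrate the inequality
$\gamma_{[0,n)}(\omega^v)\le e^{R(u,v)}\gamma_{[0,n)}(\omega^u)$ with respect
to $\mu$.

Conversely, assume \eqref{eq:star}. Then all cylinders have positive measure.
Let $\xi,\omega$ agree off $\Lambda$, and let $W=[-m,m]\supset\Lambda$. Write
$[\omega_W]$ for the cylinder that $\omega$ determines on $W$. Since $\mu$ and
$\rho$ are invariant, \eqref{eq:star} gives
\[
  \log\frac{\mu[\xi_W]}{\mu[\omega_W]}
  \le\max_{\eta\in\Omega}\rho(\xi_W\eta_{W^c},\,\omega_W\eta_{W^c})
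  \xrightarrow[m\to\infty]{}\rho(\xi,\omega).
\]
Exchanging $\xi$ and $\omega$ shows that the left side converges to
$\rho(\xi,\omega)$. Hence, for every $\omega$,
\[
  \mu(\omega_\Lambda|\omega_{W\setminus\Lambda})
  =\Bigl(\sum_{\xi_\Lambda}
  \frac{\mu[\xi_\Lambda\omega_{W\setminus\Lambda}]}{\mu[\omega_W]}\Bigr)^{-1}
  \xrightarrow[m\to\infty]{}\gamma_\Lambda(\omega).
\]
By martingale convergence, this limit equals
$\mu(\omega_\Lambda|\omega_{\Lambda^c})$ almost surely.
\end{proof}

\section{Bowen's Property and the Pressure}\label{sec:Bowen}

For $f\in C(\Omega)$, let $\var_mf$ be the supremum of $|f(\xi)-f(\eta)|$ over
the pairs that agree on $[-m,m]$, so that $\var_mf\to0$. For $u\in E^n$, put
$S_nf(u)=\max_{[u]}S_nf$. The oscillation of $S_nf$ on $[u]$ is at most
$n\var_mf+4m\|f\|_\infty$ for every $m$. Therefore
\begin{equation}\label{eq:osc}
  S_nf(\omega)=S_nf(u)+o(n),\qquad \omega\in[u].
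\end{equation}
The pressure of $f$ and the entropy of a translation-invariant $\mu$ are given
by the usual formulas \cite{Wa}:
\[
  P(f)=\lim_{n\to\infty}\frac1n\log\sum_{u\in E^n}e^{S_nf(u)},\qquad
  h(\mu)=-\lim_{n\to\infty}\frac1n\sum_{u\in E^n}\mu[u]\log\mu[u].
\]
By Jensen's inequality,
$\sum_u\mu[u]\bigl(S_nf(u)-\log\mu[u]\bigr)\le\log\sum_ue^{S_nf(u)}$, and so
\begin{equation}\label{eq:easy}
  h(\mu)+\int f\,d\mu\le P(f).
\end{equation}

\begin{lemma}\label{lem:Bowen}
Let $\phi\in C(\Omega)$, and let $\mu$ be a translation-invariant probability
measure with
\[
  \mu[v]\le e^{S_n\phi(v)-S_n\phi(u)+o(n)}\mu[u],\qquad u,v\in E^n.
\]
Then $\mu$ is weak Bowen-Gibbs for $\phi$ and is an equilibrium state for
$\phi$.
\end{lemma}

\begin{proof}
The numbers $c_u=\mu[u]e^{-S_n\phi(u)}$, $u\in E^n$, lie within a factor
$e^{o(n)}$ of one another, and $\sum_uc_ue^{S_n\phi(u)}=1$. Hence
$c_u=e^{-nP(\phi)+o(n)}$. By \eqref{eq:osc}, this is \eqref{eq:weak} with
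$P=P(\phi)$. Take logarithms in \eqref{eq:weak}, integrate with respect to
$\mu$ and divide by $n$. In the limit, $-h(\mu)=\int\phi\,d\mu-P(\phi)$.
\end{proof}

\section{Potentials and Cocycles}\label{sec:cocycles}

The next proposition is the correspondence established in
\cite[Section 4]{MV}. Its proof becomes short when it is written for cocycles.
Fix a letter $a\in E$, and let $\ba$ be the constant configuration with value
$a$.

\begin{prop}\label{prop:cocycle}
{\rm(i)} If $\phi$ is extensible, then the sums \eqref{eq:rhom} converge to an
invariant cocycle $\rho^\phi$.

{\rm(ii)} Every invariant cocycle $\rho$ equals $\rho^\phi$ for some
extensible $\phi$.
\end{prop}

\begin{proof}
(i) We have
\[
  \rho_m(S\xi,S\eta)-\rho_m(\xi,\eta)
  =\bigl(\phi(S^{m+1}\xi)-\phi(S^{m+1}\eta)\bigr)
  -\bigl(\phi(S^{-m}\xi)-\phi(S^{-m}\eta)\bigr).
\]
This tends to $0$ uniformly over the pairs that agree off a given finite set
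$\Lambda$. So the uniform convergence of $\rho_m$, assumed for
$\Lambda=\{0\}$, holds for every singleton. Since $\rho_m$ is additive, it
holds for every $\Lambda$, by changing one site at a time. The limit is
additive and continuous, and it is invariant by the display.

(ii) Let $T_j\omega$ equal $\ba$ on $(-\infty,j)$ and $\omega$ on
$[j,\infty)$. Define the continuous function
\[
  \phi(\omega)=\rho(T_0\omega,T_1\omega).
\]
By invariance, $\phi(S^i\omega)=\rho(T_i\omega,T_{i+1}\omega)$, and hence
$\sum_{i=-m}^m\phi(S^i\omega)=\rho(T_{-m}\omega,T_{m+1}\omega)$. If $\xi,\eta$
agree off $[-k,k]$ and $m\ge k$, then $T_{m+1}\xi=T_{m+1}\eta$, so
\[
  \rho_m(\xi,\eta)=\rho(T_{-m}\xi,T_{-m}\eta).
\]
As $\rho$ is uniformly continuous on the pairs that agree off $[-k,k]$, the
right side converges uniformly on these pairs to $\rho(\xi,\eta)$.
\end{proof}

We write $\gamma^\phi$ for the Gibbsian specification \eqref{eq:spec} of
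$\rho^\phi$.

\section{Proofs}\label{sec:proofs}

In the two lemmas below, $\phi$ is extensible and $\rho=\rho^\phi$. The first
compares the cocycle with Birkhoff sums. Extensibility controls only sums
centred at the site being changed, and these are the only sums we use.

\begin{lemma}\label{lem:energy}
For $u,v\in E^n$ and $\omega\in\Omega$,
\[
  \rho(\omega^v,\omega^u)=S_n\phi(v)-S_n\phi(u)+o(n).
\]
\end{lemma}

\begin{proof}
Put $\xi=\omega^v$ and $\eta=\omega^u$. Let $\zeta^{(j)}$ equal $\eta$ on
$(-\infty,j)$ and $\xi$ on $[j,\infty)$. Thus $\zeta^{(j)}=\xi$ for $j\le0$,
$\zeta^{(j)}=\eta$ for $j\ge n$, and $\zeta^{(j)},\zeta^{(j+1)}$ agree off the
site $j$. Fix $m$, and let $\varepsilon_m$ be the supremum of $|\rho_m-\rho|$
over the pairs that agree off $0$. We evaluate
\[
  \Sigma=\sum_{|i-j|\le m}
  \bigl(\phi(S^i\zeta^{(j)})-\phi(S^i\zeta^{(j+1)})\bigr)
\]
in two ways. Only the terms with $0\le j<n$ can be nonzero.

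For fixed $j$, the sum over $i$ is
$\rho_m(S^j\zeta^{(j)},S^j\zeta^{(j+1)})$, which is within $\varepsilon_m$ of
$\rho(\zeta^{(j)},\zeta^{(j+1)})$. So $\Sigma$ is within $n\varepsilon_m$ of
$\rho(\xi,\eta)$.

For fixed $i$, the sum over $j$ telescopes to
$\phi(S^i\zeta^{(i-m)})-\phi(S^i\zeta^{(i+m+1)})$. This is within
$2\var_m\phi$ of $\phi(S^i\xi)-\phi(S^i\eta)$, and it vanishes unless
$-m\le i<n+m$. Each of the $2m$ values of $i$ outside $[0,n)$ contributes at
most $2\|\phi\|_\infty$ in absolute value. Altogether,
\[
  \bigl|\rho(\xi,\eta)-S_n\phi(\xi)+S_n\phi(\eta)\bigr|
  \le n(\varepsilon_m+2\var_m\phi)+4m\|\phi\|_\infty .
\]
Divide by $n$, let $n\to\infty$ and then $m\to\infty$, and use \eqref{eq:osc}.
\end{proof}

The second lemma is the main step.

\begin{lemma}\label{lem:key}
Every equilibrium state $\mu$ for $\phi$ satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
Fix $u,v\in E^\ell$ and $K>e^{R(u,v)}$, and put
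\[
  g=\mathbf 1_{[v]}-K\mathbf 1_{[u]},\qquad
  \tau=\frac{\log K-R(u,v)}{2\ell(1+K)}>0.
\]
For $n\ge\ell$ and $w\in E^n$, let $G(w)=\sum_{i=0}^{n-\ell}g(S^i\ba^w)$. This
is the number of occurrences of $v$ in $w$ minus $K$ times the number of
occurrences of $u$. Define
\[
  p_t(w)=\exp\bigl(\rho(\ba^w,\ba)+tG(w)\bigr),\qquad
  Z_n(t)=\sum_{w\in E^n}p_t(w).
\]
By Lemma \ref{lem:energy} and \eqref{eq:osc}, for each fixed $t$ we have
$\log p_t(w)=S_n(\phi+tg)(w)-n\phi(\ba)+o(n)$. Hence
\begin{equation}\label{eq:limit}
  \lim_{n\to\infty}\frac1n\log Z_n(t)=P(\phi+tg)-\phi(\ba).
\end{equation}

We claim that $Z_n$ is non-increasing on $[0,\tau]$. Its derivative is
\[
  Z_n'(t)=\sum_{i=0}^{n-\ell}\Bigl(\,
  \sum_{w:\;w_i^{i+\ell-1}=v}p_t(w)
  \;-\;K\sum_{w:\;w_i^{i+\ell-1}=u}p_t(w)\Bigr).
\]
For fixed $i$, overwriting $u$ by $v$ at position $i$ is a bijection
$w\mapsto w'$ from the words in the second sum onto those in the first. Since
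$\rho$ is additive and invariant, this operation increases $\rho(\ba^w,\ba)$
by at most $R(u,v)$. It alters fewer than $2\ell$ terms of $G(w)$, each by at
most $1+K$. So, for $0\le t\le\tau$,
\[
  p_t(w')\le e^{R(u,v)+2\ell(1+K)t}\,p_t(w)\le Kp_t(w).
\]
Every bracket in $Z_n'(t)$ is therefore nonpositive, and the claim follows.

Thus $Z_n(\tau)\le Z_n(0)$ for all $n\ge\ell$, and \eqref{eq:limit} gives
$P(\phi+\tau g)\le P(\phi)$. As $\mu$ is an equilibrium state,
\eqref{eq:easy} yields
\[
  P(\phi)+\tau\int g\,d\mu=h(\mu)+\int(\phi+\tau g)\,d\mu
  \le P(\phi+\tau g)\le P(\phi).
\]
Hence $\mu[v]-K\mu[u]=\int g\,d\mu\le0$. Now let $K$ decrease to $e^{R(u,v)}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:key}, $\mu$ satisfies \eqref{eq:star} for $\rho^\phi$. Lemma
\ref{lem:DLR} shows that $\mu$ is DLR Gibbs for $\gamma^\phi$, which is (1).
By Lemma \ref{lem:energy}, $R(u,v)=S_n\phi(v)-S_n\phi(u)+o(n)$ for
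$u,v\in E^n$. So Lemma \ref{lem:Bowen} applies and gives (2).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mu$ be translation-invariant and DLR Gibbs for a Gibbsian specification
$\gamma$. The continuous functions $\gamma_\Lambda\circ S$ and
$\gamma_{\Lambda+1}$ are versions of the same conditional probability of
$\mu$. Since $\gamma$ is positive, $\mu$ has full support, so these functions
coincide. The cocycle of $\gamma$ is therefore invariant, and by Proposition
\ref{prop:cocycle}(ii) it equals $\rho^\phi$ for an extensible $\phi$. By
Lemma \ref{lem:DLR}, $\mu$ satisfies \eqref{eq:star}. Lemmas \ref{lem:energy}
and \ref{lem:Bowen} now show that $\mu$ is an equilibrium state for $\phi$.
\end{proof}

\begin{remark}
By \eqref{eq:osc}, a weak Bowen-Gibbs measure satisfies the hypothesis of
Lemma \ref{lem:Bowen}. So for an extensible $\phi$ and a translation-invariant
$\mu$, the lemmas show that four properties are equivalent: $\mu$ is an
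equilibrium state for $\phi$; $\mu$ satisfies \eqref{eq:star} for $\rho^\phi$;
$\mu$ is DLR Gibbs for $\gamma^\phi$; and $\mu$ is weak Bowen-Gibbs for
$\phi$.
\end{remark}

\end{document}
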